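# A short proof, and a correction, of the block subgroup theorem for branch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorchuk, Leemann and Nagnibeda stated that a finitely generated self-similar branch group has the subgroup induction property if and only if its finitely generated subgroups are exactly those that are virtually block subgroups. Their proof is known to be incomplete, and the published repair needs additional hypotheses. We show that the statement as printed is false: it fails for the Grigorchuk group acting on the 4-regular tree. We give a short self-contained proof that it holds, with no additional hypothesis, once blocks may be supported on clopen sets instead of single vertices. We also prove it exactly as printed for all locally primitive groups, and hence on every tree of prime degree.

## 1. Introduction

### 1.1. The statement

Let $T$ be the tree of finite words over $\{0,\dots,d-1\}$, where $d\ge2$, and let $\partial T$ be the Cantor set of infinite words. Two points whose longest common prefix has length $n$ are at distance $d^{-n}$, so $\operatorname{Aut}T$ is the isometry group of $\partial T$. The *cone* $[v]$ is the set of points with prefix $v$. The clopen sets are the finite unions of cones.

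The *support* of a homeomorphism, or of a group of homeomorphisms, is the set of points it moves; we do not take the closure. We write $H\le_f L$ when $H$ is a subgroup of finite index in $L$.

If $g\in\operatorname{Aut}T$ fixes $v$, its *section* $\varphi_v(g)$ is defined by $g(vw)=v\,\varphi_v(g)(w)$. For $H\le \operatorname{Aut}T$, put $H_v=\varphi_v(\operatorname{Stab}_H(v))$, and let $\operatorname{Stab}_H(n)$ be the pointwise stabiliser of level $n$. Note that $(H_v)_w=H_{vw}$, and that $H\le_f L$ implies $H_v\le_f L_v$.

Fix $G\le\operatorname{Aut}T$. For a clopen set $C$, put
$$R(C)=\{g\in G:\operatorname{supp}g\subseteq C\},\qquad R(v)=R([v]),\qquad \operatorname{Rist}(n)=\prod_{|v|=n}R(v).$$
The group $G$ is *branch* if it is transitive on each level and $\operatorname{Rist}(n)\le_f G$ for all $n$. It is *self-similar* if $G_v\le G$ for all $v$.

Let $C_1,\dots,C_k$ be disjoint non-empty clopen sets. A subgroup $D\le R(C_1)\times\dots\times R(C_k)$ is *diagonal over* $C_1,\dots,C_k$ if each projection $D\to R(C_i)$ is injective with image of finite index. A *clopen block subgroup* is a finite, possibly empty, product of diagonal subgroups in which all the sets involved are disjoint. If all these sets are cones, it is a *block subgroup*, as in [GLN, Definitions 2.3 and 2.5].

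Call $H\le G$ *tame* if there is an $n$ such that, for every $v$ of level $n$, the group $\varphi_v(\operatorname{Stab}_H(n))$ is trivial or has finite index in $G_v$.

For self-similar $G$, a class $\mathcal X$ of subgroups of $G$ is *inductive* if:

- **(I)** $\{1\}$ and $G$ belong to $\mathcal X$;
- **(II)** whenever $H\le_f L\le G$, we have $H\in\mathcal X$ if and only if $L\in\mathcal X$;
- **(III)** if $H\le\operatorname{Stab}_G(1)$ is finitely generated and $H_x\in\mathcal X$ for every letter $x$, then $H\in\mathcal X$.

Consider the following conditions on $G$.

- **(1)** Every inductive class contains all finitely generated subgroups of $G$. This is the *subgroup induction property* of [GLN].
- **(2)** A subgroup of $G$ is finitely generated if and only if it contains a block subgroup with finite index.
- **(2′)** A subgroup of $G$ is finitely generated if and only if it contains a clopen block subgroup with finite index.
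- **(3)** A subgroup of $G$ is finitely generated if and only if it is tame.

The main theorem of Grigorchuk, Leemann and Nagnibeda [GLN, Theorem 2.9] asserts that (1), (2) and (3) are equivalent for every finitely generated self-similar branch group.

### 1.2. Previous results

The proof in [GLN, Lemma 4.8] applies "a variation" of a theorem on subdirect products of just infinite groups. The factors there are finite-index subgroups of the groups $G_v$, and these need not be just infinite.

Francoeur, Grigorchuk, Leemann and Nagnibeda [FGLN] noted that the proof is incomplete. They proved the following, which is the best previous result known to us.

> **[FGLN, Theorem 1.1].** Let $G$ be a finitely generated branch group that is self-replicating, acts tree-primitively, and has the strong form of the subgroup induction property. Then every finitely generated subgroup of $G$ is virtually a block subgroup.

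Here *self-replicating* means that $G_v=G$ for all $v$. *Tree-primitive* means that the only $G$-invariant partitions of a level are the partitions by prefixes of a fixed length. The *strong form* is (1) with (II) weakened to "$H\in\mathcal X$ implies $L\in\mathcal X$", and it implies (1). It holds for the first Grigorchuk group [GW, Theorem 3] and for the torsion GGS groups of prime degree [FL].

Before its main argument, [FGLN] develops a theory of almost normal subgroups and their complements, based on [GaW], and a theory of tree-primitive actions.

### 1.3. What is new

The theorem of [GLN] cannot be proved exactly as printed, because the implication (1) ⇒ (2) is false. We prove its corrected form under the original hypotheses, and its printed form under one extra hypothesis that cannot be dropped.

**Theorem A.** *Let $G$ be a finitely generated branch group. Then* (2) ⇒ (2′) ⇔ (3). *If $G$ is self-similar, then* (1) ⇔ (2′) ⇔ (3).

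Call $G$ *locally primitive* if each $\operatorname{Stab}_G(v)$ acts primitively on the children of $v$. This is automatic for a branch group when $d$ is prime.

**Theorem B.** *Let $G$ be a finitely generated self-similar branch group. If $G$ is locally primitive, and in particular if $d$ is prime, then* (1), (2) *and* (3) *are equivalent.*

**Theorem C.** *Let $G$ be a finitely generated self-similar branch group satisfying* (1), *for example the first Grigorchuk group. Let $k\ge2$, and let $T'$ be the $d^k$-regular tree of words whose length is divisible by $k$. As a subgroup of $\operatorname{Aut}T'$, the group $G$ is a finitely generated self-similar branch group that satisfies* (1) *and* (3) *but not* (2).

Theorem B covers the Grigorchuk group and the GGS groups to which [GLN] applies its theorem. It also contains [FGLN, Theorem 1.1], with all three extra hypotheses weakened. Indeed, a tree-primitive group is locally primitive, because a $\operatorname{Stab}_G(v)$-invariant partition of the children of $v$ translates to a $G$-invariant partition of their level.

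The simplification comes from two ideas.

- We cut $\partial T$ into the *orbit closures of the subgroup* instead of into cones. On each non-trivial orbit closure a tame subgroup does induce a just infinite group. A short lemma on subdirect products then gives the block structure.
- To return to cones, we recognise them as the orbit closures of the group generated by the elements whose support has small measure.

The proofs use only textbook facts. The one exception is that the Grigorchuk group satisfies the hypotheses of Theorem C, for which we cite [GW]. Known ingredients are reproved, and credited where they appear.

## 2. Preliminaries

From now on, $G$ is a finitely generated branch group. We begin with four routine facts.

**(P1)** *If $C=C_1\sqcup\dots\sqcup C_k$ with all $C_i$ clopen, then $\prod_iR(C_i)\le_fR(C)$. Each $R(C)$ is finitely generated, and $\varphi_v(R(v))\le_fG_v$.*

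The product contains $R(C)\cap\operatorname{Rist}(n)$ for large $n$, which proves the first claim. In particular $R(C)$ is a direct factor of a finite-index subgroup of $G$, so it is finitely generated. Finally, $\varphi_v(R(v))=\operatorname{Rist}(|v|)_v$.

**(P2)** *If $C\neq\emptyset$, then $R(C)$ is not virtually abelian. Hence no $G_v$ is virtually abelian.*

The group $G$ is infinite, and the groups $R(w)$ on one level are conjugate, so every $R(w)$ is infinite. Given $L\le_fR(C)$, choose $1\ne g\in L$, a cone $[w]\subseteq C$ disjoint from $g[w]$, and $1\neq a\in L\cap R(w)$. Then $gag^{-1}\ne a$.

**(P3)** *A subgroup $H$ is tame if and only if, for some $n$ (equivalently, for all large $n$), every $H_v$ with $|v|=n$ is finite or has finite index in $G_v$. In particular, tameness passes to subgroups and overgroups of finite index.*

The condition on $H_v$ passes from $v$ to its descendants, and $\varphi_v(\operatorname{Stab}_H(|v|))\le_fH_v$. Moreover, a finite $H_v$ acts faithfully on some level, so in that case $\operatorname{Stab}_H(m)$ is trivial on $[v]$ for all large $m$.

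**(P4)** *If $H$ contains a clopen block subgroup $A$ with finite index, then $H$ is finitely generated and tame.*

Each diagonal factor of $A$ is isomorphic to a finite-index subgroup of some $R(C)$, so it is finitely generated. Choose $n$ such that all the sets $C_i$ involved in $A$ are unions of cones of level $n$, and let $|v|=n$. If $[v]$ lies in no $C_i$, then $A_v=1$. If $[v]\subseteq C_i$, then the projection of $A$ to $R(C_i)$ contains a finite-index subgroup of $R(v)$, so $A_v\le_fG_v$. Now apply (P3).

### Two lemmas

We identify a homeomorphism of a clopen set $C$ with its extension by the identity. If a group $H$ preserves $C$, we write $H|_C$ for the group it induces on $C$.

A group $Q$ of isometries of $C$ is *full on $C$* if $Q\cap R(C)$ has finite index in both $Q$ and $R(C)$. It is *minimal* if all its orbits are dense in $C$. Recall that a group is *just infinite* if it is infinite and all its non-trivial normal subgroups have finite index.

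**Lemma 1.** *Suppose that $G$ is torsion, and let $Q$ be full on $C$.*

*(a) The orbit closures of $Q$ form a finite partition of $C$ into clopen sets. In particular, $\operatorname{supp}Q=C$. For each orbit closure $O$, the group $Q|_O$ is minimal and full on $O$.*

*(b) If $N\le Q$ is normalised by a finite-index subgroup of $Q$, then $S=\operatorname{supp}N$ is clopen and $N$ is full on $S$.*

*(c) If $C\ne\emptyset$ and $Q$ is minimal, then $Q$ is just infinite and not virtually abelian.*

Part (b) is a variant of [GaW, Theorem 1.2]. Its proof is the classical double commutator argument, as in [Gr, Theorem 4].

*Proof.* (a) The orbit closures of a group of isometries partition the space, since $q_n\xi\to\eta$ implies $q_n^{-1}\eta\to\xi$. The action on each of them is therefore minimal.

The group $L=(Q\cap R(C))\times R(\partial T\setminus C)$ has finite index in $G$, say $G=Lg_1\cup\dots\cup Lg_m$. As $G$-orbits are dense, $\partial T=\bigcup_i\overline{Lg_i\xi}$ for any point $\xi$. Every $L$-orbit in $C$ lies in a $Q$-orbit, so $Q$ has finitely many orbit closures. They are therefore clopen, and none is a single point.

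Finally, $Q\cap(R(O)\times R(C\setminus O))$ has finite index in both $Q$ and $R(O)\times R(C\setminus O)$. Restricting to $O$ shows that $Q|_O$ is full on $O$.

(b) Choose $L\le_fQ\cap R(C)$ normalising $N$. The set $C\setminus S$ is closed and $L$-invariant, so it is clopen by (a) applied to $L$. By compactness, $S$ is then a finite disjoint union of cones $[w]$, each disjoint from $g[w]$ for some $g\in N$.

Fix such $w$ and $g$, and let $a,b\in L\cap R(w)$. The element $ga^{-1}g^{-1}$ is supported in $g[w]$, so it commutes with $a$ and $b$. With the convention $[a,b]=aba^{-1}b^{-1}$, this gives
$$[a,b]=[[a,g],b]\in N.$$
Thus $N$ contains the derived subgroup of $L\cap R(w)$. This derived subgroup has finite index in $R(w)$, because $L\cap R(w)\le_f R(w)$ is a finitely generated torsion group. By (P1), $N\cap R(S)\le_fR(S)$. Also $N\cap R(S)=N\cap R(C)\le_fN$.

(c) By (b), a non-trivial normal subgroup of $Q$ has a non-empty invariant clopen support. By minimality this support is $C$. The subgroup is then full on $C$, so it has finite index in $Q$. By (P2), $Q$ is infinite and not virtually abelian. ∎

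**Lemma 2.** *Let $Q_1,\dots,Q_r$ be just infinite groups, with $Q_j$ not virtually abelian for $j\ge3$. Let $H\le Q_1\times\dots\times Q_r$. If the projections $\pi_j\colon H\to Q_j$ are onto and their kernels $K_j$ are pairwise distinct, then $H$ has finite index in the product.*

*Proof.* For $i\ne j$ we have $\pi_j(K_i)\ne1$. Otherwise $K_i\subsetneq K_j$, and $Q_j$ would be an infinite proper quotient of $Q_i$.

Let $j\ge3$. If two normal subgroups $M,N$ of $H$ have non-trivial images in $Q_j$, then so does $M\cap N\supseteq[M,N]$, because two finite-index subgroups of $Q_j$ cannot commute.

Put $M_1=H$ and $M_j=K_1\cap\dots\cap K_{j-1}$. By the above, for every $j$ the normal subgroup $\pi_j(M_j)$ of $Q_j$ is non-trivial, so it has finite index. Since $M_j=H\cap(Q_j\times\dots\times Q_r)$, the index of $H$ in the product is $\prod_j[Q_j:\pi_j(M_j)]$, which is finite. ∎

Lemma 2 is a reformulation of the subdirect product theorem [GLN, Theorem 2.15], since factors with equal kernels together form a diagonal.

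## 3. Proof of Theorem A

**Proposition 3.** *If $G$ is torsion, then every tame subgroup $H$ contains a clopen block subgroup with finite index.*

*Proof.* Take $n$ as in the definition of tameness, and replace $H$ by its finite-index subgroup $H\cap\operatorname{Rist}(n)$. On each cone of level $n$, the group induced by $H$ is now trivial or full.

By Lemma 1(a), $\operatorname{supp}H$ is a finite disjoint union of clopen orbit closures $O$ of $H$, and each $H|_O$ is minimal and full on $O$. By Lemma 1(c), each $H|_O$ is just infinite and not virtually abelian.

Sort the sets $O$ into classes $\mathcal O_1,\dots,\mathcal O_r$ according to the kernel of $H\to H|_O$. Let $Q_j$ be the group induced by $H$ on the union of the sets in $\mathcal O_j$. Then
$$Q_j\text{ acts faithfully, minimally and fully on each }O\in\mathcal O_j. \tag{$*$}$$
Lemma 2 gives $H\le_fQ_1\times\dots\times Q_r$. Put
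$$D_j=H\cap\prod_{O\in\mathcal O_j}R(O).$$
By (P1), $D_j\le_fH\cap Q_j\le_fQ_j$. Hence $D_j$ is diagonal over $\mathcal O_j$ by $(*)$, and $D_1\times\dots\times D_r\le_fH$. ∎

To prove Theorem A, we compare each condition with the following one.

> **(S)** Every finitely generated subgroup of $G$ is tame.

**Step 1: each of (2), (2′) and (3) implies (S).** This is clear for (3). For the other two it follows from (P4).

**Step 2: (S) implies that $G$ is torsion and satisfies (2′) and (3).** The torsion argument is from [FL]. Let $H\le G$ be cyclic. By (P2), no cyclic group has finite index in any $G_v$. So tameness forces $\operatorname{Stab}_H(n)=1$ for some $n$, and $H$ is finite.

Now (S), Proposition 3 and (P4) give, for every subgroup of $G$, the implications
$$\text{finitely generated}\Rightarrow\text{tame}\Rightarrow\text{virtually clopen block}\Rightarrow\text{finitely generated}.$$

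For the remaining steps, assume that $G$ is self-similar. Steps 3 and 5 follow [GLN, Proposition 4.3]. Step 4 proves a fact that is used tacitly there.

**Step 3: (1) implies (S).** It suffices to show that the tame subgroups form an inductive class. Condition (I) is clear, and (II) is part of (P3).

For (III), suppose that every $H_x$ is tame. For all long words $w$, the group $H_{xw}=(H_x)_w$ is then finite or has finite index in $G_w$. In the second case it has finite index in $G_{xw}$, because $H_{xw}\le G_{xw}=(G_x)_w\le G_w$. So $H$ is tame.

**Step 4: (S) implies**
$$G_v\le_fG\quad\text{for every vertex }v. \tag{F}$$
The subgroup $G_v\le G$ is finitely generated, hence tame. The groups $(G_v)_w=G_{vw}$ are infinite, so there is an $n$ such that $G_{vw}\le_fG_w$ whenever $|w|=n$.

For such $w$, put $L(w)=\varphi_v(R(vw))$. This is a subgroup of $G_v\cap R(w)$, and
$$\varphi_w(L(w))=\varphi_{vw}(R(vw))\le_fG_{vw}\le_fG_w.$$
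Since $\varphi_w$ embeds $R(w)$ in $G_w$, we get $L(w)\le_fR(w)$. Hence $G_v$ contains $\prod_{|w|=n}L(w)$, which has finite index in $G$.

**Step 5: (S) implies (1).** Let $\mathcal X$ be inductive and let $H\le G$ be finitely generated. By (S), (P3) and (F), there is an $n$ such that every $H_v$ with $|v|=n$ is finite or has finite index in $G$. We show that $H\in\mathcal X$ by induction on $n$.

For $n=0$, use (I) and (II). For $n>0$, put $L=\operatorname{Stab}_H(1)\le_fH$. Each $L_x$ is a finitely generated subgroup of $G$ that satisfies the same condition with $n-1$ in place of $n$. So $L_x\in\mathcal X$. Then $L\in\mathcal X$ by (III), and $H\in\mathcal X$ by (II).

This proves Theorem A. ∎

## 4. Proof of Theorem B

We must cut each diagonal subgroup $D_j$ of Proposition 3 into diagonal subgroups over cones. Let $\mu$ be the uniform probability measure on $\partial T$.

The next lemma is a case of the reconstruction principle of Rubin [Ru]; see also [LN]. We prove it directly, using the idea of Wilson's structure lattice [Wi].

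**Lemma 4.** *Suppose that $G$ is torsion. Let a group $Q$ act by isometries, faithfully, minimally and fully, on each of two non-empty clopen sets $O$ and $O'$. Then there are a $Q$-equivariant homeomorphism $f\colon O\to O'$ and a constant $\lambda>0$ such that $\mu(fB)=\lambda\mu(B)$ for all Borel sets $B\subseteq O$.*

*Proof.* Let $\mathcal N$ be the set of subgroups of $Q$ whose normaliser has finite index. Consider first the action on $O$, and identify $Q$ with its image there.

By Lemma 1(b), each $N\in\mathcal N$ is full on its support $\operatorname{supp}_ON$, which is clopen. Every clopen set $C\subseteq O$ arises as such a support. Indeed, $Q\cap R(C)$ has support $C$ by Lemma 1(a), and it is normalised by $Q\cap(R(C)\times R(O\setminus C))\le_fQ$.

For $M,N\in\mathcal N$ we have
$$\operatorname{supp}_OM\subseteq\operatorname{supp}_ON\iff M\cap N\le_fM.$$
The forward implication holds because $M$ and $N$ are full on their supports. The reverse holds because, by Lemma 1(a), a finite-index subgroup of $M$ has the same support as $M$.

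All of this also holds for $O'$, and the right-hand condition does not mention the action. So $\operatorname{supp}_ON\mapsto\operatorname{supp}_{O'}N$ is a well-defined order isomorphism between the Boolean algebras of clopen subsets of $O$ and of $O'$. It is equivariant, since $\operatorname{supp}(qNq^{-1})=q\operatorname{supp}N$. By Stone duality it is induced by an equivariant homeomorphism $f$.

The measure $B\mapsto\mu(fB)$ on $O$ is $Q$-invariant. For every large $n$, the group $Q$ permutes the level-$n$ cones in $O$ transitively, so these cones all receive the same mass. Hence this measure is a multiple of $\mu$. ∎

Let $P$ be a group of isometries of a clopen set $C$. Its closure $\overline P$ in $\operatorname{Homeo}(C)$, for the topology of uniform convergence, again consists of isometries. For $t>0$ put
$$P^{(t)}=\big\langle\, g\in\overline P:\mu(\operatorname{supp}g)<t\,\big\rangle.$$
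We need one observation:
$$L\le_fP\quad\Longrightarrow\quad L^{(t)}=P^{(t)}\ \text{ for all small }t. \tag{$**$}$$
To see this, note that $\overline L$ is closed and of finite index in $\overline P$, hence open in $\overline P$. An isometry whose support has measure less than $d^{-n}$ fixes a point in every level-$n$ cone in $C$, so it preserves all these cones. Thus, for small $t$, the generators of $P^{(t)}$ are close enough to the identity to lie in $\overline L$.

For $g\in\operatorname{Aut}T$, let $v*g$ denote the automorphism supported in $[v]$ whose section at $v$ is $g$.

**Lemma 5.** *Suppose that $G$ is locally primitive and satisfies* (F). *If $Q$ is full on $C$, then for all small $t>0$ the orbit closures of $Q^{(t)}$ in $C$ are cones.*

*Proof.* By $(**)$, for small $t$ we have $Q^{(t)}=R(C)^{(t)}$ and
$$G^{(t)}=\big(R(C)\times R(\partial T\setminus C)\big)^{(t)}=R(C)^{(t)}\times R(\partial T\setminus C)^{(t)}.$$
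So it suffices to treat $N=G^{(t)}\le\operatorname{Aut}T$. This group is normalised by $G$. It is non-trivial, since it contains $R(v)$ for all long $v$.

The group $K=\varphi_0(R(0))$ has finite index in $G$, by (P1) and (F). So $N=K^{(t)}$ for small $t$. The continuous homomorphism $g\mapsto0*g$ maps $\overline K$ into $\overline G$ and divides the measure of supports by $d$. Therefore $0*N\le N$.

Call a vertex $v$ *active* if $\operatorname{Stab}_N(v)$ moves a child of $v$. We have three facts.

- If $v$ is active, then $\operatorname{Stab}_N(v)$ is transitive on the children of $v$. Indeed, its orbits on them are permuted by $\operatorname{Stab}_G(v)$, which acts primitively.
- Whether $v$ is active depends only on its level, because $G$ is transitive on levels and normalises $N$.
- If $v$ is active, then so is $0v$, because $0*N\le N$.

Since $N\ne1$, it follows that the active vertices are exactly those of level at least $n$, for some $n$. Thus $N$ fixes each vertex of level $n$ and is transitive on its descendants at every deeper level. The orbit closures of $N$ are therefore the cones of level $n$. ∎

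*Proof of Theorem B.* By Section 3 and (P4), it suffices to assume (S) and show that every finitely generated $H\le G$ contains a block subgroup with finite index. By Steps 2 and 4, $G$ is torsion and satisfies (F).

Apply the proof of Proposition 3 to $H$. Fix $j$, and write $Q=Q_j$, $D=D_j$ and $\mathcal O_j=\{O_1,\dots,O_k\}$. By $(*)$ and Lemma 4, there are $Q$-equivariant homeomorphisms $f_i\colon O_1\to O_i$ that multiply $\mu$ by constants $\lambda_i$. We take $f_1$ to be the identity.

Conjugation by $f_i$ carries $(Q|_{O_1})^{(t)}$ onto $(Q|_{O_i})^{(\lambda_it)}$. For small $t$, the orbit closures of all these groups are cones, by Lemma 5. Hence $O_1$ has a finite partition into cones $C$ such that every $f_iC$ is also a cone.

For each such $C$, let $D(C)$ consist of the elements of $D$ whose restriction to $O_1$ is supported in $C$. By equivariance, for each $i$ these are exactly the elements of $D$ whose restriction to $O_i$ is supported in $f_iC$. So restriction to $O_i$ maps $D(C)$ isomorphically onto
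$$D|_{O_i}\cap R(f_iC)\le_fR(f_iC).$$
Thus $D(C)$ is diagonal over the cones $f_1C,\dots,f_kC$. Restricting to $O_1$ and using (P1) shows that $\prod_CD(C)\le_fD$. Doing this for every $j$ gives a block subgroup of finite index in $H$. ∎

## 5. Proof of Theorem C

Passing from $T$ to $T'$ changes neither the boundary nor the groups $R(v)$ and $H_v$ for $v\in T'$. So $G$ is self-similar and branch on $T'$. By (P3), it has the same tame subgroups on both trees. By Theorem A, it therefore satisfies (3) and (1) on $T'$.

We keep writing vertices as words in $T$. By Section 3, $G$ is torsion and satisfies (F). By (P1) and (F), the group $K=\varphi_0(R(0))\cap\varphi_{10}(R(10))$ has finite index in $G$. Hence
$$H=\{(0*g)(10*g):g\in K\}$$
is an infinite finitely generated subgroup of $G$.

Suppose that (2) holds on $T'$. Then $H$ contains a non-trivial subgroup $D$ that is diagonal over a family of cones whose levels are all divisible by $k$. Write $D=\{(0*g)(10*g):g\in M\}$ with $M\le K$, and choose $\xi\in\operatorname{supp}M$.

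The points $0\xi$ and $10\xi$ are moved by $D$, so each lies in a cone of the family. By Lemma 1(a), these cones are contained in $\operatorname{supp}D\subseteq[0]\cup[10]$. They are therefore $[0p]$ and $[10q]$ for some prefixes $p$ and $q$ of $\xi$. Since $k\ge 2$ divides both $|p|+1$ and $|q|+2$, we have $p\ne q$.

Suppose that $p$ is the shorter prefix. Then $C=[0p]\setminus[0q]$ is a non-empty clopen set. The projection of $D$ to $R(0p)$ has finite index, so it contains a non-trivial element of the infinite group $R(C)$. The corresponding $g\in M$ is non-trivial but acts trivially on $[q]$. Hence the projection of $D$ to $R(10q)$ is not injective, which is a contradiction.

If $q$ is the shorter prefix, the same argument with $C=[10q]\setminus[10p]$ shows that the projection to $R(0p)$ is not injective. So (2) fails on $T'$. ∎

In particular, [GLN, Theorem 2.9] fails for the first Grigorchuk group acting on the 4-regular tree.

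## 6. Subgroup separability

The main application in [GLN] survives the correction. It is stated in [GLN, Theorem 2.11] under the congruence subgroup property, and proved in [FL] under the strong form of the subgroup induction property. Neither assumption is needed.

**Corollary D.** *Let $G$ be a finitely generated branch group satisfying* (3), *for example a self-similar one satisfying* (1). *Then every finitely generated subgroup $H$ of $G$ is closed in the profinite topology.*

*Proof.* By Theorem A, $H$ contains a clopen block subgroup $A$ with finite index. Choose one of the sets of each diagonal factor of $A$, and let $C$ be their union. Restriction to $C$ maps $A$ isomorphically onto a subgroup $L\le_fR(C)$.

The group $E=L\times R(\partial T\setminus C)$ has finite index in $G$ and contains $A$. The composite $\rho\colon E\to L\cong A$ is a retraction, so $A=\{g\in E:\rho(g)=g\}$. The profinite topology of $E$ is Hausdorff, because $E$ is residually finite, and $\rho$ is continuous as an endomorphism of $E$. Hence $A$ is closed in $E$, and so in $G$. Finally, $H$ is a finite union of cosets of $A$. ∎
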